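\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,natbib,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reg}{\mathrm{Regret}_{\cP}}

\title{Online Linear Programming with Replenishment:\\ A Short Proof of Logarithmic Regret}
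\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online linear programming (OLP) with replenishment, a firm starts with no inventory, receives random supply in every period, and must accept or reject each order on arrival. \citet{chen2026} proved that $\cO(\log^2 T)$ regret is attainable over $T$ periods under an unknown non-degenerate distribution. We give a short, self-contained proof of this theorem, with the stronger bound $\cO(\log T)$.

Our policy prices each resource by an explicit formula in its current stock and the running average of its past prices. The analysis rests on one deterministic inequality about a single resource. It uses no concentration bound and never shows that an estimate converges. The same inequality yields $\cO(\sqrt T)$ regret for all bounded distributions, and $\cO(\log T)$ regret for finite-support distributions with a non-degenerate induced LP.
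\end{abstract}

\section{Introduction}

An online linear program reveals its columns one at a time. Each column is an order that offers a reward in exchange for a bundle of resources, and the decision to serve it cannot be postponed or undone. In the classical model \citep{agrawal2014}, the resources for the whole horizon are on hand from the start. \citet{chen2026} introduced a version in which the stock is initially empty and is fed by a random supply process. A policy must then guard against shortages in every period, without knowing how much supply is still to come.

The main theorem of \citet[Theorem~4]{chen2026} gives $\cO(\log^2T)$ regret for non-degenerate distributions. Their algorithm builds a reserve over batches of increasing length, tests which resources are binding, and spends the reserve over batches of decreasing length. The proof controls the inventory in every batch with high probability. It relies on the uniform convergence of empirical dual solutions, on the stability of the binding set, and on twelve interdependent constants. To our knowledge, no other proof is available.

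In this paper, we show that all of these ingredients can be avoided. We replace the algorithm by a single pricing rule with one parameter, and the batchwise analysis by two telescoping sums.

\subsection{Theoretical Results and Technical Contributions}

All of our results concern Algorithm~\ref{alg:main} and differ only in its parameter $K$. They are listed in Table~\ref{tab:summary}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c}
\hline
Distribution class & \citet{chen2026} & This paper & $K$\\ \hline\hline
(1) Non-degenerate & $\cO(\log^2T)$ & $\cO(\log T)$ (Theorem~\ref{thm:main}) & constant\\ \hline
(2) Bounded & $\cO(\sqrt{T\log T})$ & $\cO(\sqrt T)$ (Theorem~\ref{thm:bounded}) & $\Theta(\sqrt T)$\\ \hline
(3) Finite support, non-degenerate LP & $\cO(\log T)$ & $\cO(\log T)$ (Theorem~\ref{thm:finite}) & constant\\ \hline
\end{tabular}
\caption{Regret upper bounds for OLP with replenishment.}
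\label{tab:summary}
\end{table}

\noindent\underline{(1) Non-Degenerate Distributions.} In Section~\ref{sec:main}, we prove an $\cO(\log T)$ bound in the model of \citet{chen2026} and against their benchmark. We use a subset of their assumptions, and our policy needs a subset of the parameters that their algorithm takes as input. Thus their regret guarantee is recovered in full, by a different policy.

The argument is as follows. Let $f$ be the dual objective, $\bp^*$ its minimizer, and $\bg_t$ the net inflow of inventory in period $t$. Stockouts aside, a policy that accepts orders according to prices $\bp_t$ has regret at most
\[
\E\sum_t\ip{\bp_t}{\bg_t}-\E\sum_t\bigl(f(\bp_t)-f(\bp^*)\bigr).
\]
Analyses that aim at $\sqrt T$ regret discard the second sum. We keep it, since under non-degeneracy it is at least a constant times $\sum_t\|\bp_t-\bp^*\|_2^2$. A potential function bounds the first sum by $\cO(\log T)$ plus a small multiple of the squared deviations of the prices \emph{from their own running average}. Up to constants, a sequence deviates no more from its running average than from any fixed point, and we may take that point to be $\bp^*$. The second sum therefore absorbs the deviations, and $\bp^*$ never has to be estimated. Stockouts need no separate estimate either: a resource that runs low is priced so highly that rejecting the order fits into the same accounting.

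\medskip
\noindent\underline{(2) Bounded Distributions.} In Section~\ref{sec:other}, the same inequality gives $\cO(\sqrt T)$ regret under boundedness alone. This matches the $\Omega(\sqrt T)$ lower bound of \citet[Theorem~3]{chen2026}, a separate result that we do not re-prove.

\medskip
\noindent\underline{(3) Finite-Support Distributions.} Non-degeneracy enters our proof only through the quadratic growth of $f$ around $\bp^*$. A non-degenerate induced LP also implies this property, so the finite-support case needs no algorithm of its own.

\section{Literature Review}

\noindent\underline{OLP without Replenishment.} For bounded inputs, first-order dual methods attain $\cO(\sqrt T)$ regret \citep{li2023,balseiro2023}, and the regret decomposition above is the one used in that literature. The non-degeneracy conditions come from \citet{li2022}, as does the observation that they imply quadratic growth (our Lemma~\ref{lem:growth}). \citet{bray2025} shows that $\Theta(\log T)$ is the optimal rate in that setting. Among LP-free methods, \citet{gao2024} obtain $\cO(T^{1/3})$ under quadratic growth, \citet{ma2025} obtain $\cO(\log^2T)$ under non-degeneracy, and \citet{lyu2026} improves the latter rate to $\cO(\log T)$. Lyu's step size is governed by $\min\{t,T-t\}$, as is the penalty parameter of \citet{lizhang2026}, and our policy uses the same two-sided schedule. These results all assume an initial inventory proportional to $T$.

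\medskip
\noindent\underline{OLP with Replenishment.} The closest work is \citet{chen2026}. The model is theirs, and so is the principle of building a reserve of order $\sqrt T$ and then running it down. \citet{chiefari2026} obtain $\cO(\sqrt T)$ regret when actions can restore a large initial budget. Like their policy, ours takes the void action whenever some stock is below one unit.

\medskip
\noindent\underline{Queueing Control and Online Learning.} Reading prices off the gradient of a potential is the drift-plus-penalty method \citep{neely2010}. \citet{kanoria2019} handle no-underflow constraints with potentials whose gradient is steep near an empty queue. \citet{huang2014} and \citet{chen2017} add a queue-dependent offset to a separately learned multiplier. In online convex optimization, \citet{cutkosky2018} adapt to curvature by adding an offset to the average of past iterates. We borrow this device, and the identity behind it is the running-variance formula of \citet{welford1962}. Our contribution is to combine these ideas into one inequality (Lemma~\ref{lem:pathwise}) that accounts for learning, for stockouts, and for leftover inventory.

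\section{Problem Formulation and Preliminaries}

There are $m$ resources and $T$ periods. In period $t$, the decision maker sees a replenishment $\bb_t\in\mathbb R^m_{\ge0}$ and an order with reward $r_t\in\mathbb R$ and requirement $\ba_t\in\mathbb R^m$, and then chooses $x_t\in\{0,1\}$. Entries of $\ba_t$ may be negative. The inventory $\bl_t$ at the start of period $t$ obeys
\[
\bl_1=\bm 0,\qquad \bl_{t+1}=\bl_t+\bg_t,\qquad\text{where }\ \bg_t:=\bb_t-\ba_tx_t,
\]
and must remain nonnegative. The triples $(r_t,\ba_t,\bb_t)$ are i.i.d.\ with unknown law $\cP$. Let $R^*$ be the largest total reward of a feasible decision sequence chosen in hindsight. The regret of a policy is $\Reg:=\E[R^*-\sum_{t=1}^Tr_tx_t]$. The distribution classes below are those of \citet{chen2026}.

\subsection{Bounded Distributions and the Dual Objective}

\begin{definition}[Bounded Distribution]
$\cP$ is \emph{bounded} if there are positive constants $\bar r,\bar a,\bar b,\ub$ such that $|r|<\bar r$, $\|\ba\|_2<\bar a$ and $\|\bb\|_\infty<\bar b$ almost surely, and every entry of $\bB:=\E[\bb]$ exceeds $\ub$.
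\end{definition}

For $\bp\ge\bm0$, define the convex functions
\[
f(\bp;\bB'):=\ip{\bp}{\bB'}+\E\bigl[r-\ip{\ba}{\bp}\bigr]^+,\qquad f(\bp):=f(\bp;\bB),
\]
and let $\Omega_p:=\{\bp\ge\bm0:\|\bp\|_1\le\bar r/\ub\}$. Since $f(\bp)\ge\ub\|\bp\|_1$ and $f(\bm0)\le\bar r$, the function $f$ has a minimizer $\bp^*$, and $\bp^*\in\Omega_p$. Write $f^*:=f(\bp^*)$. Every feasible decision sequence has $\sum_t\bg_t\ge\bm0$, and hence
\[
\sum_tr_tx_t\le\sum_t\bigl(r_tx_t+\ip{\bp^*}{\bg_t}\bigr)\le\sum_t\Bigl(\ip{\bp^*}{\bb_t}+\bigl[r_t-\ip{\ba_t}{\bp^*}\bigr]^+\Bigr).
\]
Taking expectations gives the weak duality bound
\begin{equation}\label{eq:weak}
\E[R^*]\le Tf^*.
\end{equation}

\subsection{Non-Degenerate Distributions}

\begin{definition}[Non-Degenerate Distribution]\label{def:nondeg}
A bounded $\cP$ is \emph{non-degenerate} if there are $\lambda_{\min},\lambda,\mu>0$ such that the following hold for every $\bB'\in(\ub,\bar b)^m$ and every minimizer $\bp'$ of $f(\cdot\,;\bB')$.
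\begin{enumerate}
\item $\E[\ba\ba^\top]\succeq\lambda_{\min}I$.
\item For every $\bp\in\Omega_p$, almost surely,
\[
\lambda|\ip{\ba}{\bp-\bp'}|\le\bigl|\Pr(r>\ip{\ba}{\bp}\mid\ba)-\Pr(r>\ip{\ba}{\bp'}\mid\ba)\bigr|\le\mu|\ip{\ba}{\bp-\bp'}|.
\]
\item For every $j$, the slack $B'_j-\E[a_j\I(r>\ip{\ba}{\bp'})]$ is positive if $p'_j=0$ and zero if $p'_j>0$.
\end{enumerate}
\end{definition}

We will use only Parts 1 and 2, and only at $\bB'=\bB$.

\subsection{Choice of Units}\label{sec:units}

Let $G=\bar a+\bar b$ and $\rho=\bar r/\ub$. Dividing all resource quantities by $G$ and all rewards by $\rho G$ divides prices by $\rho$ and regret by $\rho G$. It preserves both definitions, with $(\lambda_{\min},\lambda,\mu)$ replaced by $(\lambda_{\min}/G^2,\rho G\lambda,\rho G\mu)$. We therefore assume from now on that
\[
\bar a+\bar b=1\qquad\text{and}\qquad\bar r=\ub.
\]
In these units, $|g_{j,t}|\le1$, $\ \ub<1$, $\ \|\bp^*\|_1\le1$, and
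\begin{equation}\label{eq:linear}
f^*\le f(\bm0)\le\ub,\qquad f(\bp)\ge\ip{\bp}{\bB}\ge\ub\|\bp\|_1\quad\text{for all }\bp\ge\bm0.
\end{equation}

\section{$\cO(\log T)$ Regret for Non-Degenerate Distributions}\label{sec:main}

\subsection{The Algorithm}

The policy is given in Algorithm~\ref{alg:main}. For a parameter $K\ge5$ and $1\le t\le T+1$, it uses the schedule
\[
\tau_t:=K^2+\min\{t,\,T+1-t\},\qquad w_t:=K^2/\tau_t\in(0,1].
\]
The price of resource $j$ is a reference price $c_{j,t}$, which is a clipped running average of past prices, plus an offset that decreases with the stock. The offset vanishes when $\ell_{j,t}+K=2\sqrt{\tau_t}$. It thus steers the stock toward a level that rises like $\sqrt t$ and then falls like $\sqrt{T-t}$.

\begin{algorithm}[h]
\caption{Pricing around a running average}
\label{alg:main}
\begin{algorithmic}[1]
\Require Horizon $T$, parameter $K\ge5$.
\State Initialize $\ell_{j,1}\gets0$ and $c_{j,1}\gets0$ for all $j$.
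\For{$t=1$ to $T$}
\State For all $j$, set $s_{j,t}\gets1+\ell_{j,t}/K$ and $p_{j,t}\gets\bigl[c_{j,t}+4/s_{j,t}-w_ts_{j,t}\bigr]^+$.
\State Observe $(r_t,\ba_t,\bb_t)$ and set $x_t\gets\I(\min_j\ell_{j,t}\ge1)\cdot\I(r_t>\ip{\ba_t}{\bp_t})$.
\State For all $j$, set $\ell_{j,t+1}\gets\ell_{j,t}+g_{j,t}$ and $c_{j,t+1}\gets\min\{1,\ c_{j,t}+(p_{j,t}-c_{j,t})/\tau_t\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:basic}
On every input that respects the bounds $\bar a$ and $\bar b$, Algorithm~\ref{alg:main} is feasible, $c_{j,t}\in[0,1]$, and $p_{j,t}\in[0,5]$. Moreover, $p_{j,t}\ge2$ whenever $\ell_{j,t}<1$.
\end{lemma}

\begin{proof}
An order is accepted only if $\ell_{j,t}\ge1\ge a_{j,t}$ for all $j$, so $\ell_{j,t}\ge0$ and $s_{j,t}\ge1$ throughout. Each $c_{j,t+1}$ is a convex combination of nonnegative numbers, clipped at $1$. Hence $c_{j,t}\in[0,1]$ and $p_{j,t}\le5$. If $\ell_{j,t}<1$, then $s_{j,t}\le6/5$ and $p_{j,t}\ge10/3-6/5>2$.
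\end{proof}

Inputs that violate the bounds have probability zero; on them, the policy may simply reject any order that it cannot fill.

\subsection{A Pathwise Inequality for One Resource}

The next lemma is the core of the paper. It involves no probability.

\begin{lemma}\label{lem:pathwise}
Let $\Lambda:=K\bigl(13+50\ln(1+T/K^2)\bigr)$. On every input as in Lemma~\ref{lem:basic}, for every resource $j$ and every $q\in[0,1]$,
\[
\sum_{t=1}^Tp_{j,t}\,g_{j,t}\le\Lambda+\frac4K\sum_{t=1}^T(p_{j,t}-q)^2.
\]
\end{lemma}

\begin{proof}
We drop the index $j$, set $s_{T+1}:=1+\ell_{T+1}/K$, and write $u_t:=p_t-c_t$. We first bound $\sum_tp_tg_t$ in terms of $\sum_tu_t^2$, and then bound $\sum_tu_t^2$ in terms of $\sum_t(p_t-q)^2$.

\medskip
\noindent\underline{Step 1: The potential.} For $1\le t\le T+1$, define
\[
\Phi_t(z):=c_tz+4\ln z-\tfrac12w_tz^2,\qquad W_t:=\max_{0<z\le s_t}\Phi_t(z).
\]
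Fix $t\le T$, and let $z$ attain the maximum in $W_t$. The function $\Phi_t$ is strictly concave, $\Phi_t'(1)>0$, and $s_t\ge1$, so $z\ge1$. Either $z=s_t$ and $\Phi_t'(s_t)\ge0$, or $\Phi_t'(z)=0>\Phi'_t(s_t)$. In both cases $p_t=[\Phi_t'(s_t)]^+=\Phi_t'(z)$. Therefore
\begin{equation}\label{eq:offset}
u_t=\frac4z-w_tz\qquad\text{and}\qquad u_t^2+8w_t=\frac{16}{z^2}+w_t^2z^2.
\end{equation}

Let $y:=z+g_t/K$. Then $|y-z|\le z/5$ and $0<y\le s_{t+1}$, so $W_{t+1}\ge\Phi_{t+1}(y)$. Since $\ln(1+v)\ge v-v^2$ for $|v|\le1/2$, the move from $z$ to $y$ satisfies
\begin{equation}\label{eq:space}
\Phi_t(y)-\Phi_t(z)\ge\frac{p_tg_t}K-\frac1{K^2}\Bigl(\frac4{z^2}+\frac{w_t}2\Bigr).
\end{equation}
For the move from $\Phi_t$ to $\Phi_{t+1}$, we use $c_t\le1$, $u_t\ge-w_tz$, and $\tau_{t+1}\ge\tau_t-1\ge\tau_t/2$ to get
\[
c_{t+1}-c_t=\min\Bigl\{1-c_t,\frac{u_t}{\tau_t}\Bigr\}\ge-\frac{w_t^2z}{K^2},\qquad
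w_{t+1}-w_t\le\frac{K^2}{\tau_t\tau_{t+1}}\le\frac{2w_t^2}{K^2}.
\]
As $y\le6z/5$, it follows that
\begin{equation}\label{eq:time}
\Phi_{t+1}(y)-\Phi_t(y)\ge-\frac{w_t^2}{K^2}\,(zy+y^2)\ge-\frac{3w_t^2z^2}{K^2}.
\end{equation}
By Eq.~\eqref{eq:offset}, $4/z^2+3w_t^2z^2\le3u_t^2+24w_t$. Adding Eqs.~\eqref{eq:space} and \eqref{eq:time} and multiplying by $K$ thus gives
\[
p_tg_t\le K(W_{t+1}-W_t)+\frac3Ku_t^2+\frac{25K}{\tau_t}.
\]
We now sum over $t$. At the start, $W_1=\Phi_1(1)\ge-1/2$. At the end, $w_{T+1}=1$, $c_{T+1}\le1$, and $\ln z\le z-1$, so $W_{T+1}\le\max_z(5z-4-z^2/2)=17/2$. Also $\sum_{t=1}^T1/\tau_t\le2\sum_{i=1}^T1/(K^2+i)\le2\ln(1+T/K^2)$. Hence
\begin{equation}\label{eq:step1}
\sum_{t=1}^Tp_tg_t\le9K+50K\ln(1+T/K^2)+\frac3K\sum_{t=1}^Tu_t^2.
\end{equation}

\medskip
\noindent\underline{Step 2: The running average.} Clipping at $1$ cannot increase the distance to $q$, and $\tau_{t+1}-1\le\tau_t$. Therefore
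\begin{align*}
(\tau_{t+1}-1)(c_{t+1}-q)^2&\le\tau_t\Bigl(c_t-q+\frac{u_t}{\tau_t}\Bigr)^2\\
&=(\tau_t-1)(c_t-q)^2+(p_t-q)^2-\Bigl(1-\frac1{\tau_t}\Bigr)u_t^2.
\end{align*}
Summing over $t$, with $(\tau_1-1)(c_1-q)^2\le K^2$ and $1-1/\tau_t\ge3/4$, we obtain
\[
\frac34\sum_{t=1}^Tu_t^2\le K^2+\sum_{t=1}^T(p_t-q)^2.
\]
Substituting this into Eq.~\eqref{eq:step1} proves the lemma.
\end{proof}

\subsection{Regret Analysis}

We say that $\cP$ has \emph{quadratic growth} with constant $\gamma>0$ if
\[
f(\bp)-f^*\ge\gamma\|\bp-\bp^*\|_2^2\qquad\text{for all }\bp\in\Omega_p.
\]
The next lemma is due to \citet[Proposition~2]{li2022}. For completeness, we prove it in Section~\ref{ec:growth}.

\begin{lemma}\label{lem:growth}
A non-degenerate distribution has quadratic growth with $\gamma=\lambda\lambda_{\min}/2$.
\end{lemma}

Our prices can leave $\Omega_p$, and our policy rejects every order while some stock is low. The following consequence of Eq.~\eqref{eq:linear}, proved in Section~\ref{ec:extend}, covers both situations.

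\begin{lemma}\label{lem:extend}
Let $\cP$ be bounded with quadratic growth, and let $\Gamma:=2/\gamma+15/\ub$. For every $\bp\in[0,5]^m$,
\begin{enumerate}
\item[(a)] $\|\bp-\bp^*\|_2^2\le\Gamma\,(f(\bp)-f^*)$;
\item[(b)] $\|\bp-\bp^*\|_2^2\le\Gamma\,(\ip{\bp}{\bB}-f^*)$ if $\|\bp\|_1\ge2$.
\end{enumerate}
\end{lemma}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\cP$ be bounded and have quadratic growth with constant $\gamma$. If $K\ge8/\gamma+60/\ub$, then for every $T\ge1$, Algorithm~\ref{alg:main} satisfies
\[
\Reg\le mK\bigl(13+50\ln(1+T/K^2)\bigr).
\]
In particular, if $\cP$ is non-degenerate, then $K=16/(\lambda\lambda_{\min})+60/\ub$ gives $\Reg=\cO(\log T)$.
\end{theorem}

\begin{proof}
Let $F_t$ be the conditional expectation of $r_tx_t+\ip{\bp_t}{\bg_t}$ given the first $t-1$ periods, which determine $\bl_t$ and $\bp_t$. There are two cases.
\begin{itemize}
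\item If $\min_j\ell_{j,t}\ge1$, then $x_t=\I(r_t>\ip{\ba_t}{\bp_t})$, so $F_t=f(\bp_t)$.
\item Otherwise $x_t=0$, so $F_t=\ip{\bp_t}{\bB}$, and $\|\bp_t\|_1\ge2$ by Lemma~\ref{lem:basic}.
\end{itemize}
By Eq.~\eqref{eq:weak}, and by Lemma~\ref{lem:pathwise} applied to each resource $j$ with $q=p_j^*$,
\begin{align}
\Reg\le Tf^*-\E\sum_{t=1}^Tr_tx_t&=\E\sum_{t=1}^T\ip{\bp_t}{\bg_t}-\E\sum_{t=1}^T(F_t-f^*)\notag\\
&\le m\Lambda+\E\sum_{t=1}^T\Bigl[\frac4K\|\bp_t-\bp^*\|_2^2-(F_t-f^*)\Bigr].\label{eq:master}
\end{align}
In both cases, Lemma~\ref{lem:extend} gives $F_t-f^*\ge\|\bp_t-\bp^*\|_2^2/\Gamma$. Since $K\ge4\Gamma$, every term of the last sum is nonpositive, and so $\Reg\le m\Lambda$. The second claim follows from Lemma~\ref{lem:growth}.
\end{proof}

\begin{remark}
In the original units of Section~\ref{sec:units}, the bound for non-degenerate distributions is at most
\[
m(\bar a+\bar b)^2\Bigl(\frac{16}{\lambda\lambda_{\min}}+\frac{60\bar r}{\ub^2}\Bigr)\bigl(13+50\ln(1+T)\bigr).
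\]
Neither the policy nor the bound depends on $\mu$ or on the stability radius $\delta_B$ of the binding set, both of which are inputs to the algorithm of \citet{chen2026}. If $\lambda\lambda_{\min}$ is unknown as well, then $K=\max\{5,\ln T\}$ meets the hypothesis of Theorem~\ref{thm:main} for all large $T$ and still gives $\cO(\log^2T)$ regret.
\end{remark}

\section{Regret Bounds for Bounded and Finite-Support Distributions}\label{sec:other}

The results of this section are by-products and play no role in Theorem~\ref{thm:main}.

\subsection{$\cO(\sqrt T)$ Regret for Bounded Distributions}

\begin{theorem}\label{thm:bounded}
If $\cP$ is bounded, then Algorithm~\ref{alg:main} with $K=\max\{5,\sqrt T\}$ satisfies $\Reg\le150\,mK$.
\end{theorem}

\begin{proof}
Eq.~\eqref{eq:master} was derived from boundedness alone. In both cases of that proof we have $F_t\ge f^*$, in the second case by Eq.~\eqref{eq:linear}. Since $\|\bp_t-\bp^*\|_2^2\le25m$ and $T\le K^2$, the regret is at most $mK(13+50\ln2+100)\le150\,mK$.
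\end{proof}

\subsection{$\cO(\log T)$ Regret for Finite-Support Distributions}

Suppose that $\cP$ is bounded and that $(r,\ba)$ takes $n$ values $(R_i,\bm A_i)$ with probabilities $\nu_i>0$. Its \emph{induced LP} is the following program at $\bB'=\bB$:
\[
\phi(\bB'):=\max\Bigl\{\sum_iR_iX_i\ :\ \sum_i\bm A_iX_i+\bm S=\bB',\ \ \bm X+\bm V=\bm\nu,\ \ \bm X,\bm V,\bm S\ge\bm0\Bigr\}.
\]
The induced LP is \emph{non-degenerate} if its optimal solution is unique and has exactly $m+n$ positive entries. These entries then form a basis. By standard sensitivity analysis \citep[Section~5.1]{bertsimas1997}, there is an $L>0$ such that this basis remains optimal whenever $\|\bB'-\bB\|_\infty\le L$. As in \citet{chen2026}, such an $L$ is given to the algorithm. The next lemma is proved in Section~\ref{ec:finite}.

\begin{lemma}\label{lem:finite}
If the induced LP is non-degenerate, then $\cP$ has quadratic growth with $\gamma=L$.
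\end{lemma}

Together with Theorem~\ref{thm:main}, it gives the following result.

\begin{theorem}\label{thm:finite}
If $\cP$ has finite support and a non-degenerate induced LP, then Algorithm~\ref{alg:main} with $K=8/L+60/\ub$ satisfies $\Reg=\cO(\log T)$.
\end{theorem}

\section{Conclusion and Future Directions}

One pricing rule and one pathwise inequality yield all three known upper bounds for OLP with replenishment, and sharpen two of them. We leave two questions open. The first is whether $\Omega(\log T)$ regret is unavoidable for non-degenerate distributions. The classical lower bound does not transfer directly, because the hindsight optimum here must also respect the inventory constraint in every period. The second is whether $K$ can be tuned online, so that one policy attains both the logarithmic and the square-root rate without knowing $\gamma$.

\bigskip
\begin{center}{\Large\bf Electronic Companion}\end{center}
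\setcounter{section}{0}
\renewcommand{\thesection}{EC.\arabic{section}}
\renewcommand{\theHsection}{EC.\arabic{section}}

\section{Omitted Proofs in Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:growth}}\label{ec:growth}

Fix $\bp\in\Omega_p$. Let $\bd:=\bp-\bp^*$, and let $\bp_\theta:=\bp^*+\theta\bd\in\Omega_p$ for $\theta\in[0,1]$. By Fubini's theorem,
\[
f(\bp_\theta)-f^*=\int_0^\theta h(v)\,dv,\qquad\text{where }\ h(v):=\ip{\bB}{\bd}-\E\bigl[\ip{\ba}{\bd}\,\I(r>\ip{\ba}{\bp_v})\bigr].
\]
Conditioning on $\ba$ gives
\[
h(v)-h(0)=\E\Bigl[\ip{\ba}{\bd}\bigl(\Pr(r>\ip{\ba}{\bp^*}\mid\ba)-\Pr(r>\ip{\ba}{\bp_v}\mid\ba)\bigr)\Bigr].
\]
The two factors have the same sign, because a tail probability is nonincreasing in its threshold. Part 2 of Definition~\ref{def:nondeg}, at $\bB'=\bB$, therefore yields
\[
\lambda v\,\E\ip{\ba}{\bd}^2\le h(v)-h(0)\le\mu v\,\E\ip{\ba}{\bd}^2.
\]
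The right inequality gives $0\le f(\bp_\theta)-f^*\le\theta h(0)+\cO(\theta^2)$ as $\theta\downarrow0$, so $h(0)\ge0$. Integrating the left inequality over $[0,1]$ and using Part 1, we conclude that $f(\bp)-f^*\ge\frac12\lambda\lambda_{\min}\|\bd\|_2^2$. \qed

\subsection{Proof of Lemma~\ref{lem:extend}}\label{ec:extend}

By Eq.~\eqref{eq:linear}, $f(\bp)-f^*\ge\ip{\bp}{\bB}-f^*\ge\ub(\|\bp\|_1-1)$. We also use $\|\bm v\|_2^2\le\|\bm v\|_\infty\|\bm v\|_1$.

\medskip
\noindent\underline{Part (a).} If $\|\bp\|_1\le1$, the claim is quadratic growth. Otherwise, let $\bq:=\bp/\|\bp\|_1\in\Omega_p$. Then $f(\bq)\ge\ub\ge f(\bm0)$ by Eq.~\eqref{eq:linear}. Since $\bq$ lies strictly between $\bm0$ and $\bp$, convexity gives $f(\bp)\ge f(\bq)$. Hence
\[
\|\bp-\bp^*\|_2^2\le2\|\bq-\bp^*\|_2^2+2\|\bp-\bq\|_2^2\le\frac2\gamma\bigl(f(\bq)-f^*\bigr)+10(\|\bp\|_1-1)\le\Gamma\bigl(f(\bp)-f^*\bigr).
\]

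\noindent\underline{Part (b).} If $\|\bp\|_1\ge2$, then
\[
\|\bp-\bp^*\|_2^2\le5(\|\bp\|_1+1)\le15(\|\bp\|_1-1)\le\Gamma\bigl(\ip{\bp}{\bB}-f^*\bigr).\tag*{\qed}
\]

\section{Omitted Proofs in Section~\ref{sec:other}}

\subsection{Proof of Lemma~\ref{lem:finite}}\label{ec:finite}

On the cube $\|\bB'-\bB\|_\infty\le L$, one basis is optimal, so $\phi$ is affine. By LP duality,
\[
\phi(\bB')=\min_{\bp\ge\bm0}f(\bp;\bB')\le f^*+\ip{\bp^*}{\bB'-\bB},
\]
with equality at the center of the cube. Both sides are affine, so equality holds on the whole cube. Thus, for every $\bp\ge\bm0$,
\[
f(\bp)+\ip{\bp}{\bB'-\bB}=f(\bp;\bB')\ge f^*+\ip{\bp^*}{\bB'-\bB}.
\]
Choosing $B'_j=B_j+L\operatorname{sgn}(p_j^*-p_j)$ gives $f(\bp)-f^*\ge L\|\bp-\bp^*\|_1$. For $\bp\in\Omega_p$ we have $\|\bp-\bp^*\|_\infty\le1$, so the right-hand side is at least $L\|\bp-\bp^*\|_2^2$. \qed

\end{document}
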